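\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\mathrm{Int}\,}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hQ}{\widehat{Q}}

\title[Reducing spheres with fewer than ten punctures]
{The Cabling Conjecture for reducing spheres with fewer than ten punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a Dehn surgery on a non-trivial knot in the 3-sphere contains an essential sphere meeting the dual knot in fewer than ten points, then the knot is a torus knot or a cable knot. The main tool is a local form of the great web theorem of Gordon and Luecke, valid for all essential surfaces with non-meridional boundary.
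\end{abstract}

\maketitle

\begin{small}
\hspace{2em}\textbf{2020 Mathematics Subject Classification}: 57K10; 57K30
\end{small}

\section*{Introduction}

The only known essential planar surfaces with non-meridional boundary in knot exteriors are the spanning disk of the trivial knot and the cabling annuli. The Cabling Conjecture of Gonz\'alez-Acu\~na and Short \cite{GS86} predicts that cabling annuli account for all reducible surgeries on non-trivial knots. It holds for torus knots \cite{Mos71}, for satellite knots \cite{Sch90}, and for surgeries yielding connected sums of lens spaces \cite{Gre15}. In general, a reducing slope is integral \cite{GL87} and the surgered manifold has a lens space summand \cite{GL89}.

A reducible surgery has a natural complexity, namely the least number $m$ of points in which an essential sphere meets the dual knot. This number is even, and the conjecture says that $m=2$. Matignon and Sayari \cite{MS03} showed that a counterexample has $m\geqslant 6$. The same question arises in the classification by Koda and Ozawa \cite{KO15} of the essential annuli in genus two handlebody-knot exteriors. That classification depends on Gordon's appendix to their paper, which rules out all incompressible 4-punctured spheres of integral slope. As far as we know, the case $m=6$ has remained open. Here we settle the cases $m=6$ and $m=8$.

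\begin{theorem*}
Let $K$ be a non-trivial knot in $S^3$. If $K(r)$ contains an essential sphere meeting the dual knot in fewer than ten points, then $K$ is a torus knot or a cable knot, and $r$ is the slope of its cabling annulus.
\end{theorem*}

This falls short of the Cabling Conjecture, which we do not prove. However, two steps of the proof involve no bound on $m$. The first is Theorem \ref{thm:web}. Gordon and Luecke \cite{GL89, GL96} intersect an essential surface with a level sphere of $K$ and find a {\it great web}, a subgraph with few outgoing edges. We show that the outgoing edges can be bounded separately in every subsurface cut off by edges of the web. The second is Theorem \ref{thm:segments}. The edges of a suitable Scharlemann cycle divide a minimal reducing sphere into segments, and we show that in any counterexample some segment contains at least four punctures.

We use several ideas from earlier work. The types and derivatives in Section \ref{sec:web}, and the plan of the induction there, come from \cite{GL89}. What we add is an inequality for each region that survives all the operations. The count modulo $v-1$ in Lemma \ref{lem:lune}, and the resulting divisibility of $v$, are due to Zufelt \cite{Zuf14}. The sphere in Lemma \ref{lem:segment} is the standard one, which Gordon also uses in \cite{KO15}. The faces adjacent to a Scharlemann cycle were studied by Hoffman \cite{Hof98} and by Lee, Oh and Teragaito \cite{LOT06}. The trees in Section \ref{sec:structure} resemble the Schnyder decompositions of Bernardi and Fusy \cite{BF12}.

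\begin{notation}
All spaces and maps are piecewise linear. We write $N(X)$ for a closed regular neighborhood of $X$, and $E(X)$ for its exterior in $S^3$. The result of $r$-surgery on $K$ is $K(r)$, and the {\it dual knot} is the core of the attached solid torus. From now on, torus knots count as cable knots.
\end{notation}

\section{Preliminaries}
\label{sec:prelim}

Let $K$ be an oriented non-trivial knot in $S^3$. Let $F$ be a compact surface properly embedded in $E(K)$, without closed components, whose boundary has a non-meridional slope. We allow $F$ to be disconnected or non-orientable. A non-orientable surface is called essential if the frontier of its regular neighborhood is essential. We take $\partial F$ transverse to the meridians, and say that a point of $\partial F$ lies {\it over} its image under the projection $N(K)\to K$.

Let $\hQ$ be a sphere meeting $N(K)$ in a non-empty set of meridian disks, and set $Q=\hQ\cap E(K)$. We say that $\hQ$ is in {\it good position} with respect to $F$ if
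\begin{itemize}
\item $Q$ is transverse to $F$, and $\partial Q$ meets $\partial F$ minimally;
\item no arc of $F\cap Q$ is boundary-parallel in $F$; and
\item no circle of $F\cap Q$ bounds a disk in $F$.
\end{itemize}

\begin{lemma}[\cite{Gab87}]
\label{lem:Gabai}
If $F$ is essential, then there exists a sphere in good position with respect to $F$.
\end{lemma}
\begin{proof}
The thin position argument of \cite[Lemma 4.4]{Gab87}, which needs neither orientability nor connectedness of $F$, gives a sphere with the first two properties. If the third fails, compress the sphere along an innermost disk in $F$ and keep a component that meets $K$. This creates no new arcs and reduces the number of circles.
\end{proof}

Fix $\hQ$ in good position. Let $\Gamma$ be the graph on $\hQ$ whose vertex set is $V=\hQ\cap K$ and whose edges are the arcs of $F\cap Q$. We regard the edges as arcs in $F$ as well. The {\it sign} $\delta(u)=\pm1$ of a vertex $u$ is its sign as an intersection point of $K$ and $\hQ$.

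A {\it type} is a function $\tau$ from the set of arcs of $K\setminus V$ to $\{\pm1\}$. It orients each arc along or against $K$, and hence it orients each arc of $\partial F\setminus Q$. A vertex is a {\it source} if both adjacent arcs point away from it, and a {\it sink} if both point toward it. Sources and sinks are called {\it switches}. They alternate along $K$.

\begin{theorem}[\cite{Par90}]
\label{thm:Parry}
Let $A\subset\Z^n$. Suppose that $\sum_i|a_i|\geqslant2$ for all $a\in A$, and that for each $x\in\mathbb{R}^n$ there exists $a\in A$ with $a_ix_i\geqslant0$ for all $i$. Then $\Z^n/\langle A_0\rangle$ has non-trivial torsion for some $A_0\subset A$.
\end{theorem}

\begin{lemma}[\cite{GL89}]
\label{lem:type}
There exists a type with the following property. If $R$ is a disk component of $F$ cut along all edges, then the arcs of $\partial F$ in $\partial R$ do not all point the same way around $\partial R$.
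\end{lemma}
\begin{proof}
Assume that every type fails for some disk $R$. Extended radially in $N(K)$, such a disk has its boundary in $\hQ\cup K$. It thus defines a vector in $H_1(\hQ\cup K)=\Z^n$, where the basis consists of the arcs of $K\setminus V$. No cancellation occurs in this vector, and $R$ contains at least two arcs of $\partial F$. Hence Theorem \ref{thm:Parry} applies to these vectors and their negatives. The interiors of the disks are disjoint from one another and from $\hQ\cup K$. Attaching some of them to $\hQ\cup K$, we obtain a compact polyhedron in $S^3$ with torsion in its first homology. This contradicts Alexander duality.
\end{proof}

We will also use the following results on Dehn surgery.

\begin{theorem}
\label{thm:known}
Let $K$ be a non-trivial knot in $S^3$.
\begin{enumerate}
\item {\rm (\cite{GL87, Gab87})} If $K(r)$ is reducible, then $r$ is a non-zero integer.
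\item {\rm (\cite{Gre15})} If $K(r)$ is a connected sum of two non-trivial lens spaces, then $K$ is a cable knot.
\item {\rm (\cite{Sch90})} Let $K$ lie in a solid torus $Z\subset S^3$, but not in a $3$-ball in $Z$. If a surgery on $K$ turns $Z$ into a reducible manifold, then $K$ is a cable knot.
\item {\rm (\cite{Mos71, Sch90})} The only reducing slope of a cable knot is that of its cabling annulus.
\end{enumerate}
\end{theorem}

\section{A local form of the great web theorem}
\label{sec:web}

Fix a point $\infty\in\hQ\setminus\Gamma$. The {\it inside} of a cycle of $\Gamma$ is its complementary disk not containing $\infty$. For $S\subset V$, let $\Gamma[S]$ be the subgraph consisting of $S$ and all edges with both ends in $S$. A non-empty set $S$ is {\it solid} if its vertices, and all vertices inside cycles of $\Gamma[S]$, have the same sign. A {\it ghost} of $S$ is an end, at a vertex of $S$, of an edge not belonging to $\Gamma[S]$. We view a ghost also as a point of $\partial F$, and write $g_S(\Omega)$ for the number of ghosts of $S$ in a subsurface $\Omega$.

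\begin{theorem}
\label{thm:web}
Let $\hQ$ be in good position with respect to $F$. Then there exist solid sets $S$ and $S'$, possibly equal, with the following property. Cut $F$ along any set of edges of $\Gamma[S]$, and let $\Omega$ be a component whose boundary contains $b$ copies of these edges. Then
\begin{equation}
\label{eq:local}
g_S(\Omega)+g_{S'}(\Omega)\leqslant b-2\chi(\Omega).
\end{equation}
\end{theorem}

Let $\tau$ be a type. Each of the two sides in $F$ of an edge $e$ is adjacent to two arcs of $\partial F\setminus Q$. We call it a {\it source side} if both point away from $e$, and a {\it sink side} if both point toward $e$. In either case the side is {\it level}. The two arcs lie on the same side of $\hQ$, so we have the following rule:
\begin{itemize}
\item[$(*)$] Let $e$ join $u$ and $u'$. A side of $e$ is level if and only if $\tau(I)\delta(u)=\tau(I')\delta(u')$, where $I$ and $I'$ are its adjacent arcs at $u$ and $u'$.
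\end{itemize}

For a set $G$ of edges, a {\it $G$-region} is a component $R$ of $F$ cut along $G$. Let $a^+$ and $a^-$ be the numbers of source sides and sink sides in $\partial R$. Let $n^+$ and $n^-$ be the numbers of points of $R\cap\partial F$, other than ends of edges of $G$, that lie over sources and sinks. Sources and sinks alternate around $\partial R$, so $a^++n^+=a^-+n^-$. We define the {\it index} of $R$ by
\[
\iota_\tau(R)=(a^++a^-)-(n^++n^-)-2\chi(R)=2\bigl(a^--n^+-\chi(R)\bigr).
\]
The pair $(\tau,G)$ is {\it good} if every $G$-region has non-negative index.

For $L\subset V$, let $G(\tau,L)$ consist of the edges that have an end in $L$, or join two sources, or join two sinks. We say that $\tau$ is {\it $L$-good} if $(\tau,G(\tau,L))$ is good. This is unchanged if $\tau$ is replaced by $-\tau$. Lemma \ref{lem:type} says that a $V$-good type exists. We denote by $\partial L$ the set of vertices outside $L$ that are adjacent in $\Gamma$ to a vertex of $L$.

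\begin{lemma}
\label{lem:delete}
Let $(\tau,G)$ be good. If $e\in G$ joins neither two sources nor two sinks, then $(\tau,G\setminus\{e\})$ is good. In particular, an $L$-good type is $L'$-good for every $L'\subset L$.
\end{lemma}
\begin{proof}
Let $a$ be the number of level sides of $e$, and let $n$ be the number of its ends at switches. If $n=1$, then $a=1$. If $n=2$, then $e$ joins a source to a sink and $a=0$. Thus $a+n\leqslant2$ in all cases. Regluing along $e$ produces one region, whose index exceeds the total index of the regions adjacent to $e$ by $2-a-n$.
\end{proof}

\begin{lemma}
\label{lem:change}
Let $\tau$ be $L$-good, and let $\tau'$ be a type such that
\begin{enumerate}
\item every switch of $\tau'$ outside $L$ is a source of $\tau$; and
\item every sink side for $\tau$ of an edge of $G(\tau,L)$ is level for $\tau'$.
\end{enumerate}
Then $\tau'$ is $L$-good. The same holds with sources and sinks interchanged.
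\end{lemma}
\begin{proof}
Set $G=G(\tau,L)$ and let $R$ be a $G$-region. Let $a'$ and $n'$ be the values of $a^++a^-$ and $n^++n^-$ for $\tau'$. Every point of $\partial F$ over $L$ is an end of an edge of $G$. Hence (1) and (2) give
\[
a'-n'\geqslant a^--n^+\geqslant\chi(R).
\]
Since $a'-n'$ is even and $\chi(R)\leqslant1$, we get $a'-n'\geqslant2\chi(R)$. Thus $(\tau',G)$ is good. By (1) we have $G(\tau',L)\subset G$, and Lemma \ref{lem:delete} applies. For the last statement, replace $\tau$ by $-\tau$.
\end{proof}

For a sink $z\notin L$ of $\tau$, let $J_z$ be the maximal open arc of $K$ that contains $z$ but contains no source and no vertex of $L$. These arcs are disjoint. For $\varepsilon=\pm1$, the {\it derivative} $d^\varepsilon_L\tau$ is the type equal to $\varepsilon\delta(z)$ on each $J_z$ and to $\tau$ elsewhere. Each of its switches outside $L$ is a source of $\tau$.

\begin{lemma}
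\label{lem:derivative}
If $\tau$ is $L$-good and every vertex of $\partial L$ is a source of $\tau$, then $d^\varepsilon_L\tau$ is $L$-good.
\end{lemma}
\begin{proof}
We check (2) of Lemma \ref{lem:change}. Let $e\in G(\tau,L)$ have a sink side. If $e$ has an end in $L$, then both ends are in $L$, because no arc points toward a vertex of $\partial L$. The arcs pointing toward vertices of $L$ are unchanged, so the side stays level. Otherwise $e$ joins two sinks outside $L$, and the side is level by $(*)$.
\end{proof}

\begin{lemma}
\label{lem:localize}
Let $L\neq\emptyset$, and let $\tau_0,\ldots,\tau_n$ be non-constant types such that $\tau_0$ is $L$-good and $\tau_{i+1}=d^{\varepsilon_i}_\emptyset\tau_i$. Suppose that the sources of $\tau_n$ have a common sign $\eta$, that its sinks have a common sign, and that every vertex of $\partial L$ is a source of $\tau_n$. Then there exists an $L$-good type all of whose switches lie in $L$.
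\end{lemma}
\begin{proof}
Set $\rho_0=\tau_0$ and $\rho_{i+1}=d^{\varepsilon_i}_L\rho_i$.

\begin{claim}
\label{claim:compare}
Outside $L$, every source of $\tau_i$ is a source of $\rho_i$, and every sink of $\rho_i$ is a sink of $\tau_i$.
\end{claim}
\noindent{\it Proof of Claim $\ref{claim:compare}$.}
We use induction on $i$. Let $u\notin L$ be a source of $\tau_{i+1}$. It is a source of $\tau_i$, hence of $\rho_i$. Move from $u$ along $K$, in either direction, to the first vertex $z$ that is in $L$ or is a sink of $\rho_i$. If $z\in L$, then $\rho_{i+1}=\rho_i$ on this side of $u$. Otherwise $z$ is a sink of $\tau_i$, and no source of $\tau_i$ lies between $u$ and $z$. Then $\rho_{i+1}=\tau_{i+1}$ on this side. In both cases $\rho_{i+1}$ points away from $u$.

Now let $u\notin L$ be a sink of $\rho_{i+1}$. Then $u$ is a source of $\rho_i$, and both adjacent arcs have been reversed. So the neighboring sinks $z,z'$ of $\rho_i$ bound an arc through $u$ that is disjoint from $L$. They are sinks of $\tau_i$, so this arc contains a source of $\tau_i$. Any such source is a source of $\rho_i$, and therefore equals $u$. Hence $\tau_{i+1}=\rho_{i+1}$ near $u$, which proves the claim.

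\vspace{1em}
The vertices of $\partial L$ are sources of every $\tau_i$, hence of every $\rho_i$. By Lemma \ref{lem:derivative}, $\rho=\rho_n$ is $L$-good. Its sinks outside $L$ have a common sign. We now change $\rho$ three times.

From an arc $I$ of $K\setminus V$, move against $\rho$ to the first vertex $u$ that is a source or lies in $L$, and set $\rho'(I)=\delta(u)$. The switches of $\rho'$ outside $L$ are sinks of $\rho$. If an edge of $G(\rho,L)$ has a source side, then each of its ends is a source or lies in $L$, so this side is level for $\rho'$ by $(*)$. By Lemma \ref{lem:change}, $\rho'$ is $L$-good. Its switches outside $L$ have a common sign, and it equals $\eta$ on both arcs at each vertex of $\partial L$.

Next, let $\rho''$ equal $\eta$ on $J_z$ for each sink $z\notin L$ of $\rho'$, and equal $\rho'$ elsewhere. The arcs pointing toward vertices of $L$, and the arcs at vertices of $\partial L$, are unchanged. The edges joining two sinks outside $L$ have level sides by $(*)$. Thus $\rho''$ is $L$-good by Lemma \ref{lem:change}. Each of its switches outside $L$ is a source of $\rho'$. One of the two arcs at such a vertex had the value $\eta$ and is unchanged, so the vertex is a source of $\rho''$.

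Finally, repeat the last step with sources and sinks interchanged. The resulting type is $L$-good. It has no switches outside $L$, since $\rho''$ has no sinks there.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:web}$]
Choose a minimal set $L\subset V$ such that
\begin{itemize}
\item[(a)] $L$ contains every vertex inside a cycle of $\Gamma[L]$;
\item[(b)] for some sign $\eta$, all vertices of $\partial L$ have sign $\eta$, and some vertex of $L$ has sign $-\eta$; and
\item[(c)] there exists an $L$-good type $\tau$ all of whose switches lie in $L$.
\end{itemize}
This is possible because $V$ has these properties.

If $\tau$ is constant, let $S=S'$ be the set of vertices of $L$ of sign $-\eta$.

Suppose that $\tau$ is not constant. If the sinks of a type include both signs, then its derivatives $d^\pm_\emptyset$ are non-constant, are negatives of each other, and have fewer switches. So, starting with $\tau_0=\pm\tau$ and choosing signs suitably, we reach by successive derivatives a non-constant type $\tau_n$ whose sources have a common sign and whose sinks have a common sign. Let $S$ and $S'$ be its sets of sources and sinks. Both lie in $L$. By Lemmas \ref{lem:delete} and \ref{lem:derivative}, $\tau_n$ is $\emptyset$-good.

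We show that $S$ is solid in both cases. Otherwise a vertex $z$ of the opposite sign lies inside a cycle of a component $\Gamma_0$ of $\Gamma[S]$. Let $L'$ be the set of all vertices in the component of $\hQ\setminus\Gamma_0$ containing $z$. This component is an open disk missing $\infty$, and $\partial L'\subset S$. Thus $L'$ is a proper subset of $L$ satisfying (a) and (b). The type $\tau$ is $L'$-good. So $L'$ satisfies (c), directly if $\tau$ is constant and by Lemma \ref{lem:localize} otherwise. This contradicts minimality. Changing the last choice of sign replaces $\tau_n$ by $-\tau_n$, so $S'$ is solid as well.

It remains to prove \eqref{eq:local}. In the non-constant case, let $e$ be the number of edges of $G(\tau_n,\emptyset)$ in $\Omega$ along which we have not cut. Summing the indices of the regions in $\Omega$ gives
\[
(2e+b)-g_S(\Omega)-g_{S'}(\Omega)-2(\chi(\Omega)+e)\geqslant0.
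\]
In the constant case $\tau$ is $S$-good, and every edge leaving $S$ ends at a vertex of the opposite sign. By $(*)$, these edges have no level sides, while the edges of $\Gamma[S]$ have two. If $\Omega$ contains $e$ uncut edges of $\Gamma[S]$, the sum of the indices gives
\[
(2e+b)-2(\chi(\Omega)+e+g_S(\Omega))\geqslant0.
\]
Each of these inequalities is \eqref{eq:local}.
\end{proof}

\section{Structure of the web of a minimal reducing sphere}
\label{sec:structure}

We first recall some standard terminology. Let $P\subset E(K)$ be a connected, separating, essential planar surface of integral slope $r$, and let $\hP\subset K(r)$ be the sphere obtained by capping it off. Let $\hQ$ be in good position with respect to $P$. Since $P$ is essential, no disk face of $\Gamma$ is a monogon or contains a circle of $P\cap Q$.

The {\it label} of an end of an edge is the component of $\partial P$ containing it. Each label appears once at each vertex. With the boundary orientation, the components of $\partial P$ run alternately along and against $K$, and we call this the {\it parity} of a label. An edge joining vertices of the same sign has labels of opposite parity.

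A {\it great $y$-cycle} is a directed cycle whose edges have label $y$ at their tails, and which bounds a closed disk in which all vertices have the same sign. A {\it Scharlemann face} is a disk face whose vertices have the same sign and whose corners all lie between the same two labels. If there is a great cycle, then there is a Scharlemann face \cite[Lemma 2.6.2]{CGLS87}. Let $\sigma$ be a Scharlemann face with $p$ edges, and let $H$ be the part of the attached solid torus between its two labels. Then $N(\hP\cup H\cup\sigma)$ is a twice-punctured lens space of order $p\geqslant2$.

If a solid set has no ghost with label $y$, then we find a great $y$-cycle by repeatedly leaving a vertex through its end labeled $y$. This gives the following known consequence of \cite{Gab87, GL89}.

\begin{lemma}
\label{lem:longitude}
The exterior of a non-trivial knot contains no connected incompressible planar surface of slope $0$ with at least three boundary components.
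\end{lemma}
\begin{proof}
Such a surface $P$ is essential, and it is separating by Theorem \ref{thm:known}(1). By Theorem \ref{thm:web} with $\Omega=P$, some solid set has fewer ghosts than there are labels. So there is a Scharlemann face, and $H_1(K(0))=\Z$ has torsion, which is absurd.
\end{proof}

From now until the end of the proof of Theorem \ref{thm:segments}, we assume that $K$ is a non-trivial knot, that $K$ is not a cable knot, and that $Y=K(r)$ is reducible. Then $r$ is a non-zero integer, so all spheres in $Y$ separate. Let $\hP$ be an essential sphere meeting the dual knot in the least possible number $m=2k$ of points. Then $P=\hP\cap E(K)$ is essential. We have $k\geqslant2$, since an essential annulus of non-meridional slope is a cabling annulus. Let $\hQ$ be any sphere in good position with respect to $P$.

\begin{theorem}[\cite{GL96, Hof98}]
\label{thm:Hoffman}
All Scharlemann faces of $\Gamma$ have the same pair of labels. If $\Gamma$ contains a great $y$-cycle, then $y$ is a label of a Scharlemann face.
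\end{theorem}

See also \cite{LOT06} and \cite[Section 2]{Zuf14} for these statements.

Let $S$ and $S'$ be as in Theorem \ref{thm:web}. They have at most $2(m-2)$ ghosts in total, so a Scharlemann face exists. We name the labels, in increasing cyclic order,
\[
-k,\ \ldots,\ -2,\ -1,\ 1,\ 2,\ \ldots,\ k,
\]
so that Scharlemann faces have the labels $\pm1$. These two labels are {\it special} and the others are {\it regular}. Set $W=\Gamma[S]$, and let $v$ be the number of vertices of $W$. The face of $W$ containing $\infty$ is the {\it outer} face, and the others are {\it inner}.

\begin{lemma}
\label{lem:basic}
Every solid set has at least $m-2$ ghosts. Each of $S$ and $S'$ has one ghost with each regular label, and no others. The graph $W$ is connected, its inner faces are faces of $\Gamma$, and one of them is a Scharlemann face. For each regular $y$, the edges of $W$ having the label $y$ form a spanning tree.
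\end{lemma}
\begin{proof}
By Theorem \ref{thm:Hoffman}, a solid set has a ghost with each regular label. This proves the first two statements. Each component of $W$ has a solid vertex set, so $W$ is connected. If an inner face contained a non-empty set $X$ of vertices, then $X$ would be solid, and the edges leaving $X$ would use all the ghosts of $S$. Then $S\cup X$ would be a solid set without ghosts, which is impossible.

There is no ghost with label $1$, so $W$ has a great $1$-cycle and hence an inner Scharlemann face. For regular $y$, there are $v-1$ edges of $W$ having the label $y$. Direct them away from that label. At most one leaves each vertex, so a cycle among them would be a great $y$-cycle. Hence they form a spanning tree.
\end{proof}

We traverse the boundary of each face of $W$ so that the labels increase along the corners. Each edge is then traversed once in each direction. When an edge is traversed from label $x$ to label $x'$, we say that it {\it covers} the labels met strictly between $x$ and $x'$ as we descend cyclically from $x$ to $x'$. Let $c_y(\varphi)$ be the number of times that the boundary of a face $\varphi$ covers $y$.

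The boundary of $\varphi$ defines a loop in the circle of labels, ascending along corners and descending along edges. It passes upward through a label only at a ghost. Computing its degree at each label, we obtain a number $w(\varphi)$ such that
\begin{itemize}
\item if $\varphi$ is inner, then $c_y(\varphi)=w(\varphi)$ for every $y$;
\item if $\varphi$ is outer, then $c_y(\varphi)=w(\varphi)$ for regular $y$, and $c_{\pm1}(\varphi)=w(\varphi)-1$.
\end{itemize}
The faces with $w=0$ are exactly the Scharlemann faces of $W$. Let $s$ be their number. Let $\mathcal{T}$ be the graph dual to the edges of $W$ not having the label $k$. By Lemma \ref{lem:basic}, it is a tree whose vertices are all the faces of $W$.

\begin{lemma}
\label{lem:tree}
The sum of $w(\varphi)-1$ over the non-Scharlemann faces of $W$ is $s-1$. Moreover, there exists a Scharlemann face $\sigma$ such that all but one of the components of $\mathcal{T}\setminus\{\sigma\}$ consist of inner faces with $w=1$.
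\end{lemma}
\begin{proof}
An edge not having the label $k$ covers $k$ in exactly one of its two traversals. Direct its dual edge away from the corresponding face. Then $\varphi$ has out-degree $w(\varphi)$. As $\mathcal{T}$ is a tree, the sum of $w-1$ over all faces is $-1$. This is the first statement.

Let $\sigma$ be a Scharlemann face farthest in $\mathcal{T}$ from the outer face. Consider a branch at $\sigma$ that does not contain the outer face. It contains no Scharlemann face, so each of its faces has out-degree at least one. Counting the edge to $\sigma$, it has as many edges as faces. So all these out-degrees are one.
\end{proof}

We identify $S$ with $\Z/v\Z$ using the cyclic order along $K$. Since $r$ is integral, the points over $S$ occur in this order on each component of $\partial P$. If an edge of $W$ has label $x$ at $u$ and label $x'$ at $u'$, its {\it shift} from $x$ to $x'$ is $u'-u$.

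Two edges of $W$ with the same pair of labels cut $P$ into two pieces. The boundary of each piece consists of the two edges, two arcs of $\partial P$, and some whole components of $\partial P$, which we call its {\it punctures}. A piece is a {\it lune} if all its punctures are regular. At least one of the two pieces is a lune, because the special components are joined by an edge. The next lemma is where we use the local nature of Theorem \ref{thm:web}.

\begin{lemma}
\label{lem:lune}
A lune has an even number of punctures, and its two arcs contain no ghosts of $S$. Any two edges of $W$ with labels $x$ and $x'$ have the same shift from $x$ to $x'$.
\end{lemma}
\begin{proof}
Let $\Omega$ be a lune with $n$ punctures. Then $b=2$ and $\chi(\Omega)=1-n$, so \eqref{eq:local} gives $g_S(\Omega)+g_{S'}(\Omega)\leqslant2n$. Each puncture carries one ghost of $S$ and one of $S'$. Hence the arcs carry none.

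Let $a$ and $a'$ be the numbers of points over $S$ in the interiors of the two arcs. Both are at most $v-2$, and all these points are ends of edges of $W$. Each puncture has $v-1$ such ends, and each edge joins labels of opposite parity. So $a-a'=\pm(n_1-n_2)(v-1)$, where $n_1$ and $n_2$ count the punctures of the two parities. It follows that $n_1=n_2$ and $a=a'$. The two arcs have opposite parity, so when oriented along $K$ they start at the same edge. Thus the two edges have the same shift.
\end{proof}

Fix $\sigma$ as in Lemma \ref{lem:tree}. Let $u_0,u_1,\ldots,u_p=u_0$ be its vertices and $e_1,\ldots,e_p$ its edges, where $e_i$ has label $1$ at $u_{i-1}$ and label $-1$ at $u_i$. We choose the numbering so that the branches of $\mathcal{T}$ beyond $e_1,\ldots,e_{p-1}$ consist of inner faces with $w=1$. By Lemma \ref{lem:lune}, $u_i-u_{i-1}$ is independent of $i$. Hence the $u_i$ form a coset of the subgroup generated by the integer $h=v/p$.

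The edges of $\sigma$ cut $P$ into $p$ lunes, which we call the {\it segments}. Each arc of a segment has $h-1$ points over $S$ in its interior.

\begin{lemma}
\label{lem:segment}
Each segment has an even number of punctures, which is at most $k-1$. In particular, $k\geqslant3$. The side of $\hP$ containing $\sigma$ is a once-punctured lens space of order $p$.
\end{lemma}
\begin{proof}
Let a segment have $n$ punctures. Remove from $\hP$ an open disk that lies in the capped-off segment and contains these punctures, and call the remaining disk $D$. Then $N(D\cup H\cup\sigma)$ is a once-punctured lens space. Its boundary is essential, since $Y$ is reducible, and it meets the dual knot in $2(m-n)-2$ points. By minimality, $n\leqslant k-1$. The segments have $m-2>0$ punctures in total, so $k\geqslant3$.

The boundary of $N(\hP\cup H\cup\sigma)$ consists of a copy of $\hP$ and a sphere meeting the dual knot in $m-2$ points. The latter bounds a ball, and this ball cannot contain $\hP$.
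\end{proof}

We denote the corner $(-2,-1)$ by $\alpha$ and the corner $(1,2)$ by $\beta$. An inner face is {\it two-cornered} if it has corners of both these kinds and of no other kind.

\begin{lemma}
\label{lem:two-cornered}
Suppose that a two-cornered face $\varphi$ has exactly one corner $\alpha$, or exactly one corner $\beta$. Then every two-cornered face has the same numbers of corners $\alpha$ and $\beta$ as $\varphi$.
\end{lemma}
\begin{proof}
Assume that $\psi$ has different numbers. Let $H_\alpha$ and $H_\beta$ be the parts of the attached solid torus corresponding to $\alpha$ and $\beta$. Tubing $\hP$ along them gives a genus two surface. The curves $\partial\varphi$ and $\partial\psi$ are disjoint on it, and each crosses each tube always in the same direction. So they are non-separating and non-parallel. Hence $N(\hP\cup H_\alpha\cup H_\beta\cup\varphi\cup\psi)$ is a twice-punctured closed 3-manifold $M$. The Heegaard genus of $M$ is at most one, because $\varphi$ cancels a handle.

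The boundary sphere other than the copy of $\hP$ meets the dual knot in $m-4$ points, so it bounds a ball missing $\hP$. By Lemma \ref{lem:segment}, $Y$ is the connected sum of a lens space and $M$. Since $\hP$ is essential and $H_1(Y)$ is finite, $M$ is a non-trivial lens space. This contradicts Theorem \ref{thm:known}(2).
\end{proof}

A {\it stack of height $t$} is a sequence of edges $f^1,\ldots,f^t$ joining two vertices $u$ and $u'$ of $W$, where $f^j$ has label $j$ at $u$ and label $-j$ at $u'$. Consecutive edges of a stack cobound a bigon face.

\begin{lemma}
\label{lem:stack}
There is no stack of height $k$.
\end{lemma}
\begin{proof}
Assume that there is one. Let $B$ be the band formed by its bigons, and let $U$ be a regular neighborhood of $N(K)\cup B$ in $S^3$. Then $P\cap U$ consists of $k$ pairs of pants. The $j$-th has the boundary components $j$, $-j$ and a curve $\gamma_j\subset\partial U$, which is essential in $P$.

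The bigon between $f^j$ and $f^{j+1}$ shows that $\gamma_j$ and $\gamma_{j+1}$ cobound an annulus in $\partial U$. Let $A\subset\partial U$ be an annulus containing all the $\gamma_j$ in its interior. The rest of $\partial U$ consists of two once-punctured tori $T_1$ and $T_2$. They arise from the annuli $(-1,1)$ and $(k,-k)$ of $\partial N(K)$ by joining the two boundary circles of each with a band. The surface $P'=P\setminus\Int U$ is connected and planar, has $k\geqslant3$ boundary components, and is incompressible in $E(U)$.

Let $\gamma$ be the core of $A$, and take a collar of $A$ in $U$ as $N(\gamma)$. Then $T_1$ and $T_2$ are Seifert surfaces of $\gamma$ that cut off $E(U)$ from $E(\gamma)$. In particular, $P'$ has slope $0$ in $E(\gamma)$. If $\gamma$ is a non-trivial knot, then $T_1$ and $T_2$ are incompressible, as they have genus one. So $P'$ is incompressible in $E(\gamma)$, contrary to Lemma \ref{lem:longitude}.

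Hence $\gamma_1$ is a trivial knot. Push it off $P$ to the side not containing $\sigma$, and let $Z$ be its exterior. This is a solid torus containing $N(K)\cup P\cup\sigma$. The knot $K$ does not lie in a ball in $Z$, for otherwise $\gamma_1$ would be null-homotopic in $E(K)$. After the surgery $Z$ contains a punctured lens space, so it becomes reducible. This contradicts Theorem \ref{thm:known}(3).
\end{proof}

\section{Reducing spheres with small segments}
\label{sec:small}

We keep the assumptions and the notation of Section \ref{sec:structure}.

\begin{theorem}
\label{thm:segments}
Some segment has at least four punctures.
\end{theorem}

Assume for contradiction that each segment has either no punctures or two. We call the two punctures of a segment {\it mates}. We will find a stack of height $k$ in each of the following cases:
\begin{description}
\item[{\rm Case} $1$] $p\geqslant3$.
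\item[{\rm Case} $2$] $p=2$.
\end{description}

An edge of $W$ with a regular label $y$ has, at its other end, either the mate of $y$ or a special label. Let $I_y\subset\Z/v\Z$ be the set of vertices at which the end labeled $y$ does not belong to an edge of $W$ joining $y$ to its mate. Thus $I_y$ consists of the vertex carrying the ghost $y$ and the vertices at which $y$ is joined in $W$ to a special label.

\begin{lemma}
\label{lem:interval}
The set $I_y$ is an interval with at most $h$ elements. In particular, it contains at most one vertex of $\sigma$.
\end{lemma}
\begin{proof}
The edges joining $y$ to a special label all end on one arc of a segment, so there are at most $h-1$ of them. Hence $I_y$ has at most $h<v$ elements. Cut $P$ along the edges of $W$ joining $y$ to its mate. Apart from the piece containing the special components, every piece is a lune without punctures. Such a lune contains no further edge of $W$, and it contains no ghost by Lemma \ref{lem:lune}. So the complement of $I_y$ is an interval.
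\end{proof}

For $1\leqslant i\leqslant p-1$, let $\varphi_i$ be the face adjacent to $\sigma$ along $e_i$.

\begin{lemma}
\label{lem:first}
The labels $2$ and $-2$ are mates. Starting from $e_i$, the corners of $\varphi_i$ read $\beta^{b_i}\alpha^{a_i}$ with $a_i,b_i\geqslant1$. If $b_i\geqslant2$, then $u_{i-1}\in I_2$. If $a_i\geqslant2$, then $u_i\in I_{-2}$.
\end{lemma}
\begin{proof}
The face $\varphi_i$ traverses $e_i$ from $-1$ to $1$, covering all regular labels. Since $w(\varphi_i)=1$, its other edges cover $1$ and $-1$ once, and nothing else. By parity, they are some edges from $2$ to $1$, then one edge from $2$ to $-2$, and then some edges from $-1$ to $-2$. All the statements follow.
\end{proof}

\begin{lemma}[Exclusion of Case 1]
\label{lem:case1}
We have $p=2$.
\end{lemma}
\begin{proof}
Assume that $p\geqslant3$. By Lemmas \ref{lem:interval} and \ref{lem:first}, some $a_i$ and some $b_i$ are equal to $1$. By Lemma \ref{lem:two-cornered}, all of $\varphi_1,\ldots,\varphi_{p-1}$ are then bigons. So each of $e_1,\ldots,e_{p-1}$ begins a stack of height $2$, and the shift from $2$ to $-2$ is $u_1-u_0$. There is no great $2$-cycle, so
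\begin{equation}
\label{eq:last}
u_{p-1}\in I_2.
\end{equation}

Suppose that each of $e_1,\ldots,e_{p-1}$ begins a stack of height $t$, where $2\leqslant t<k$. We show that the same holds for $t+1$. By induction this contradicts Lemma \ref{lem:stack}.

\begin{claim}
\label{claim:next}
The labels $t+1$ and $-(t+1)$ are mates, and the shift from the first to the second is $u_1-u_0$.
\end{claim}
\noindent{\it Proof of Claim $\ref{claim:next}$.}
Since $p-1\geqslant2$, we can choose $i\leqslant p-1$ with $u_{i-1}\notin I_{t+1}$. Let $\varphi$ be the face beyond the $t$-th edge of the stack beginning with $e_i$. It lies in the branch of $\mathcal{T}$ beyond $e_i$, so it is inner and $w(\varphi)=1$. It traverses that edge from $-t$ to $t$, covering all labels of absolute value greater than $t$.

Its next edge goes from $t+1$ to the mate of $t+1$, and it can cover only labels of absolute value at most $t$. So this mate has absolute value at most $t$ or equals $-(t+1)$. But $j$ and $-j$ are mates for $2\leqslant j\leqslant t$, so the mate is $-(t+1)$. Every label has now been covered. A further edge of $\varphi$ would therefore join $-t$ to $-(t+1)$, which are regular and are not mates. Hence $\varphi$ is a bigon, and the claim follows.

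\begin{claim}
\label{claim:end}
We have $u_{p-1}\in I_{t+1}$.
\end{claim}
\noindent{\it Proof of Claim $\ref{claim:end}$.}
Otherwise, by Claim \ref{claim:next}, $W$ has an edge $e$ with label $t+1$ at $u_{p-1}$ and label $-(t+1)$ at $u_0$. Let $\Delta$ be the side of the cycle $e\cup e_p$ containing the ends labeled $2,\ldots,t$ at $u_{p-1}$ and $-2,\ldots,-t$ at $u_0$. These $2t-2<m-2$ ends are the only ends at the two vertices that point into $\Delta$. Let $X$ be the set of vertices of $S$ in $\Int\Delta$. Recall that all ghosts of $S$ point into the outer face of $W$.

If $\infty\in\Delta$, then every ghost of the solid set $S\setminus X$ is one of these $2t-2$ ends, contrary to Lemma \ref{lem:basic}. So $\infty\notin\Delta$. Then $X$ has at most $2t-2$ ghosts, and hence $X=\emptyset$. Therefore the $2t-2$ ends are joined in pairs by edges of $W$. In particular, the end labeled $2$ at $u_{p-1}$ is joined to a regular label. This contradicts \eqref{eq:last} and proves the claim.

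\vspace{1em}
By Claim \ref{claim:end} and Lemma \ref{lem:interval}, none of $u_0,\ldots,u_{p-2}$ lies in $I_{t+1}$. By Claim \ref{claim:next}, all $p-1$ stacks extend to height $t+1$.
\end{proof}

\begin{lemma}[Exclusion of Case 2]
\label{lem:case2}
We have $p\neq2$.
\end{lemma}
\begin{proof}
Assume that $p=2$. There are two segments, so $m\leqslant6$, and $m=6$ by Lemma \ref{lem:segment}.

We first improve the choice of $\hP$. Extended radially in $H$, the bigon $\sigma$ becomes a M\"obius band with boundary on $\hP$. Together with one of the disks that this boundary cuts off from $\hP$, it forms a projective plane. After a perturbation near the core of $H$, this plane meets the dual knot in at most three points. The boundary of its regular neighborhood is essential because $Y$ is reducible. It is therefore another minimal sphere, and we take it as $\hP$.

Let $P_0\subset E(K)$ be the punctured projective plane. By Lemma \ref{lem:Gabai}, we can choose $\hQ$ in good position with respect to $P_0$. If $P$ is the frontier of a thin neighborhood of $P_0$, then $\hQ$ is in good position with respect to $P$ as well. We choose $W$ and $\sigma$ anew for this pair. By Lemma \ref{lem:segment} the segments again have at most two punctures, and so $p=2$ by Lemma \ref{lem:case1}. The group $H_1(Y)$ is cyclic, so $Y\neq\mathbb{R}P^3\#\mathbb{R}P^3$. Thus $\sigma$ lies in $N(P_0)$.

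It follows that every edge lies on a bigon face in $N(P_0)$, whose corners are among $(-1,1)$, $(2,3)$ and $(-3,-2)$. In particular, a stack of height $2$ extends to one of height $3=k$. By Lemma \ref{lem:stack}, there is no stack of height $2$. So $\varphi_1$ is not a bigon.

Call an edge of $W$ {\it special} if its labels are $1$ and $-1$. Each special edge lies on a Scharlemann bigon and has shift $h$. Hence there are $2s$ special edges, and the set $\Lambda\subset\Z/v\Z$ of vertices at which they have the label $1$ is invariant under adding $h$. In each segment, the remaining edges of $W$ with label $1$ all go to the same puncture, so they are consecutive on the component $1$ of $\partial P$. Therefore the complement of $\Lambda$ consists of two intervals, exchanged by adding $h$, each having $h-s$ elements. Also, $I_2$ and $I_{-2}$ have $h-s+1$ elements each. Since $\varphi_1$ is not a bigon, we have $h-s\geqslant1$.

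Thus $\Lambda$ consists of two intervals with $s$ elements, and neither $I_2$ nor $I_{-2}$ is long enough to meet both. The special edges fall into two families of $s$ edges, according to the interval containing their ends labeled $1$. The ends labeled $-1$ of a family lie in the other interval. Choose a family $\mathcal{E}$ whose ends labeled $1$ avoid $I_2$, and a family $\mathcal{E}'$ whose ends labeled $-1$ avoid $I_{-2}$.

Consider the traversals of special edges from $-1$ to $1$. For an edge of $\mathcal{E}$, the traversal is followed by a corner $\beta$ and an edge from $2$ to $-2$. For an edge of $\mathcal{E}'$, it is preceded by an edge from $2$ to $-2$ and a corner $\alpha$.

\begin{claim}
\label{claim:faces}
There exists a two-cornered face $\psi$ with no two consecutive corners $\beta$, all of whose special edges are in $\mathcal{E}$. There also exists a two-cornered face $\psi'$ with no two consecutive corners $\alpha$.
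\end{claim}
\noindent{\it Proof of Claim $\ref{claim:faces}$.}
For a non-Scharlemann face $\varphi$, let $n(\varphi)$ be the number of edges of $\mathcal{E}$ on its boundary. Each is followed by an edge covering the label $1$, so $n(\varphi)\leqslant c_1(\varphi)$. The numbers $n(\varphi)$ add up to $s$. By Lemma \ref{lem:tree}, some non-Scharlemann face $\psi$ has $n(\psi)\geqslant w(\psi)$. The outer face has $c_1=w-1$, so $\psi$ is inner and $n(\psi)=w(\psi)$.

The edges of $\mathcal{E}$ on $\psi$, and the edges from $2$ to $-2$ that follow them, already cover every label $w(\psi)$ times. So all other edges of $\psi$ cover nothing, and they merely repeat the corner $\alpha$. This proves the first statement. The second follows in the same way from $\mathcal{E}'$.

\vspace{1em}
Suppose that $\mathcal{E}=\mathcal{E}'$. Then the edges of $\psi$ are alternately edges of $\mathcal{E}$ and edges from $2$ to $-2$. By Lemma \ref{lem:lune}, the vertices of successive corners $\beta$ of $\psi$ differ by a constant. So they form a coset of a subgroup of $\Z/v\Z$. They lie in an interval with $s\leqslant v/2$ elements, so the subgroup is trivial. Thus $\psi$ is a bigon, and its edges form a stack of height $2$, a contradiction.

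Suppose that $\mathcal{E}\neq\mathcal{E}'$. Then $e_1$ belongs to one of the two families. If $e_1\in\mathcal{E}$, then $b_1=1$. By Lemma \ref{lem:two-cornered}, $\psi'$ has one corner $\beta$ and $a_1$ corners $\alpha$. Its corners $\alpha$ are never consecutive, so $a_1=1$. If $e_1\in\mathcal{E}'$, then $a_1=1$, and comparison with $\psi$ gives $b_1=1$. In both cases $\varphi_1$ is a bigon, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:segments}$]
If the theorem fails, then by Lemma \ref{lem:segment} each segment has no punctures or two. Lemmas \ref{lem:case1} and \ref{lem:case2} then contradict each other.
\end{proof}

\begin{proof}[Proof of the Theorem in the Introduction]
Suppose that $K(r)$ is reducible and that $K$ is not a cable knot. By Theorem \ref{thm:segments} and Lemma \ref{lem:segment}, we have $4\leqslant k-1$. Hence every essential sphere meets the dual knot in at least $2k\geqslant10$ points. So, under the hypothesis of the theorem, $K$ is a cable knot. The statement about the slope is Theorem \ref{thm:known}(4).
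\end{proof}

\begin{corollary}
Let $K$ be a non-trivial knot in $S^3$. If $K(r)$ contains a projective plane meeting the dual knot in at most four points, then $K$ is a cable knot.
\end{corollary}
\begin{proof}
No surgery on a non-trivial knot yields $\mathbb{R}P^3$ \cite{KMOS07}. So the boundary of a regular neighborhood of the projective plane is an essential sphere. It meets the dual knot in at most eight points.
\end{proof}

\begin{remark}
The results of Sections \ref{sec:web} and \ref{sec:structure} apply to any counterexample to the Cabling Conjecture. The size of the segments enters through Lemma \ref{lem:interval}. In a segment with four punctures, a label may be joined to two different regular labels, and we have no substitute for that lemma.
\end{remark}

\end{document}
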